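# Monte Carlo with orthogonal polynomial ensembles: non-product measures and the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardenet and Hardy proved central limit theorems for multivariate orthogonal polynomial ensembles, and for the associated quadrature rule, for product measures and $C^1$ functions. We show that their limit law for linear statistics holds for every measure on the cube whose density is positive almost everywhere, and for all Hölder functions of exponent above $1/2$. The main step is a version of Rakhmanov's theorem in several variables. We then extend their quadrature theorem to non-product densities. For non-product weights of Jacobi type we determine the limiting rescaled mean square error of every bounded integrand, with no smoothness or support assumption.

## 1. Introduction

### Setting

Let $I=[-1,1]$, and let $\mu$ be a finite Borel measure on $I^d$ for which the monomials are linearly independent in $L^2(\mu)$. Following [BH], order $\mathbb N^d$ first by $\max_j k_j$ and then lexicographically. Let $\Gamma_N$ consist of the first $N$ indices. With $M=\lfloor N^{1/d}\rfloor$,
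$$\{0,\dots,M-1\}^d\subset\Gamma_N\subset\{0,\dots,M\}^d,$$
and $\Gamma_N$ is a lower set, that is, it is stable under decreasing a coordinate.

Let $K_N$ be the kernel of the orthogonal projection $\Pi$ of $L^2(\mu)$ onto $V_N=\operatorname{span}\{x^k:k\in\Gamma_N\}$. The *orthogonal polynomial ensemble* $\mathbf x_1,\dots,\mathbf x_N$ has density $\det[K_N(x_i,x_j)]/N!$ with respect to $\mu^{\otimes N}$. For real functions $g$ and $f$, put
$$X_N(g)=\sum_{i=1}^N g(\mathbf x_i),\qquad \mathcal E_N(f)=\sum_{i=1}^N\frac{f(\mathbf x_i)}{K_N(\mathbf x_i,\mathbf x_i)}-\int f\,d\mu .$$
The quadrature error $\mathcal E_N(f)$ has mean zero.

Let $\nu=\omega_{eq}\,dx$, where $\omega_{eq}(x)=\prod_j(\pi\sqrt{1-x_j^2})^{-1}$. Write the Lebesgue decomposition of $\mu$ as $\omega\,dx+\mu_{\rm sing}$, and put $w=\omega/\omega_{eq}$. If $\hat g(k)$ are the coefficients of $g\in L^2(\nu)$ in the orthonormal tensor Chebyshev basis, set
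$$\sigma^2(g)=\frac12\sum_{k\in\mathbb N^d}(k_1+\dots+k_d)\,\hat g(k)^2\in[0,\infty].$$
Thus $\sigma$ is an $H^{1/2}$ seminorm. We study the following two statements, as $N\to\infty$:
$$\frac{\operatorname{Var}X_N(g)}{N^{1-1/d}}\to\sigma^2(g),\qquad \frac{X_N(g)-\mathbb EX_N(g)}{\sqrt{N^{1-1/d}}}\Rightarrow\mathcal N(0,\sigma^2(g)); \tag{L}$$
$$N^{1+1/d}\,\mathbb E[\mathcal E_N(f)^2]\to\sigma^2(fw),\qquad \sqrt{N^{1+1/d}}\,\mathcal E_N(f)\Rightarrow\mathcal N(0,\sigma^2(fw)). \tag{Q}$$

### Previous results

A measure on $I$ is in the *Nevai class* if its recurrence coefficients satisfy $a_n\to1/2$ and $b_n\to0$. By Rakhmanov's theorem [R, MNT], this holds when $\omega>0$ a.e. For $d=1$, Breuer and Duits [BD] proved (L) for such measures and $g\in C^1$. In general dimension, Bardenet and Hardy [BH] proved two theorems.

1. (L) holds if $\mu$ is a **product** of Nevai-class measures and $g\in C^1(I^d)$.
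2. (Q) holds if $\mu=\omega\,dx$ is a **product** measure, $\omega$ is positive and $C^1$ on $(-1,1)^d$, $f\in C^1$ has compact support in $(-1,1)^d$, and
$$\sup_N\ \sup_{x\in S}\ \frac1N|\nabla K_N(x,x)|<\infty\quad\text{for every compact }S\subset(-1,1)^d. \tag{G}$$

They verified (G) for product Jacobi weights, and raised the question of removing the support condition. For $d\ge2$ I know of no later weakening of their hypotheses.

Later progress concerns other point processes. Coeurjolly, Mazoyer and Amblard [CMA] proved the analogue of (Q) for the translation-invariant Fourier process, for bounded periodic $f\in H^s$, with $s>1/2$ when $d\ge2$. Wavelet processes [TGBG, GTG] attain mean square error $O(N^{-1-2s/d})$ for smoothness $s\le1$. The present paper keeps the process and the estimator of [BH]. For these the exponent $1+1/d$ is exact, and what we improve is the class of measures and functions.

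### New results

All results hold for every $d\ge1$ and along all integers $N$. We write $C^\alpha$ for the Hölder class and $[\,\cdot\,]_\alpha$ for its seminorm. Throughout, $1/2<\alpha<1$.

**Theorem A (universality).** *Let $\mu$ be any finite measure on $I^d$ with $\omega>0$ almost everywhere. Then (L) holds for every $g\in C^\alpha(I^d)$. The same is true if $\mu$ is a product of Nevai-class measures.*

The first statement needs no product structure and no regularity of $\omega$, and the singular part is arbitrary. The exponent cannot be lowered to $1/2$, because $C^{1/2}\not\subset H^{1/2}$.

**Theorem B (quadrature for non-product densities).** *Let $\mu=\omega\,dx$ be finite, with $\omega$ positive and locally $C^\alpha$ on $(-1,1)^d$. Assume one of the following:*

- *(a) $\omega(x)\ge c\exp(-C\operatorname{dist}(x,\partial I^d)^{-\gamma})$ for some $c,C>0$ and $0<\gamma<1/2$;*
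- *(b) $\omega$ is log-concave;*
- *(c) condition (G) holds.*

*Then (Q) holds for every $f\in C^\alpha$ with compact support in $(-1,1)^d$.*

Case (c) contains the quadrature theorem of [BH]. Cases (a) and (b) assume nothing about the kernel. I do not know whether all three alternatives can be omitted.

**Theorem C (all bounded integrands).** *Let*
$$\mu(dx)=e^{u(x)}\prod_{j=1}^d(1-x_j)^{a_j}(1+x_j)^{b_j}\,dx,\qquad a_j,b_j>-\tfrac12,$$
*where $u$ is bounded and $\sigma(u)<\infty$. For every bounded Borel function $f$ on $I^d$,*
$$\lim_{N\to\infty}N^{1+1/d}\,\mathbb E[\mathcal E_N(f)^2]=\sigma^2(fw)\in[0,\infty].$$
*If the limit is finite, (Q) holds. This is the case for every $f\in C^\alpha(I^d)$, with no support condition.*

*The limit formula is false when $u=0$, $f=1$ and all $a_j=b_j=-1/2$.*

For these measures, which include the uniform measure, a bounded integrand therefore has mean square error $O(N^{-1-1/d})$ if and only if $fw\in H^{1/2}$.

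## 2. Preliminaries

Constants $c,C$ never depend on $N$. We identify functions with multiplication operators, and write $\|\cdot\|_{\rm HS}$ and $\|\cdot\|_{\rm tr}$ for the Hilbert–Schmidt and trace norms. We use the standard formulas
$$\operatorname{Var}X_N(g)=\|(1-\Pi)g\Pi\|_{\rm HS}^2=\frac12\iint(g(x)-g(y))^2K_N(x,y)^2\,d\mu\,d\mu\le\int g^2K_N(x,x)\,d\mu, \tag{1}$$
$$K_N(x,x)=\max_{0\ne p\in V_N}\ p(x)^2\big/\|p\|^2_{L^2(\mu)}. \tag{2}$$

Write $\tilde g(\theta)=g(\cos\theta_1,\dots,\cos\theta_d)=\sum_{a\in\mathbb Z^d}g_ae^{ia\cdot\theta}$, and let $e_1,\dots,e_d$ be the standard basis. Parseval's identity gives
$$\sigma^2(g)=\frac12\sum_a|a|_1|g_a|^2=\frac1{4\pi}\sum_{j=1}^d\int_{\mathbb R}\int_{[0,2\pi]^d}|\tilde g(\theta+te_j)-\tilde g(\theta)|^2\frac{d\theta}{(2\pi)^d}\frac{dt}{t^2}. \tag{3}$$
In particular $\sigma(g)\le C[g]_\alpha$.

Define a seminorm by $\|g\|_N^2=N^{1/d-1}\operatorname{Var}X_N(g)$. It is the $L^2$ norm of the normalized variable in (L). The triangle inequality and Chebyshev's inequality give the following.

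**Approximation principle.** Suppose that for every $\varepsilon>0$ there is a function $p$ satisfying (L), with $\sigma(g-p)\le\varepsilon$ and $\limsup_N\|g-p\|_N\le\varepsilon$. Then $g$ satisfies (L).

When $\mu=w\nu$, put
$$\rho_N(x)=w(x)K_N(x,x)/N,\qquad g=fw,\qquad g_N=g/\rho_N=Nf/K_N(x,x).$$
Then $\int\rho_N\,d\nu=1$ and $N\mathcal E_N(f)=X_N(g_N)-\mathbb EX_N(g_N)$. So (Q) for $f$ follows from (L) for $g$ together with
$$\|g_N-g\|_N\to0. \tag{4}$$
By (1),
$$\|g_N-g\|_N^2\le N^{1/d}\int\frac{g^2}{\rho_N}(1-\rho_N)^2\,d\nu. \tag{5}$$

## 3. A Rakhmanov theorem in several variables

**Proposition 1.** *If $\omega>0$ a.e., then $\|p\|_N\to\sigma(p)$ for every real polynomial $p$.*

For $d=1$ and $p(x)=x$, this says that $a_N\to1/2$. Our proof builds on the use of Bernstein–Szegő approximation by Máté, Nevai and Totik [MNT], which Van Assche [VA] extended to matrix weights of fixed size. Here the relevant size grows like $M^{d-1}$, and the different directions interact.

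### 3.1. Lifting to the torus

For $s\in\{\pm1\}^d$ let $R_sv(z)=v(z_1^{s_1},\dots,z_d^{s_d})$, where $z\in\mathbb T^d$. Let $\tilde\mu$ be the measure on $\mathbb T^d$ that is invariant under these reflections and has image $\mu$ under $x_j=\operatorname{Re}z_j$. Its density with respect to normalized Haar measure $m$ is the lift of $w$, which we still call $w$.

We work in $H=L^2(\tilde\mu)$. Since $w>0$ a.e., trigonometric polynomials that agree in $H$ agree everywhere. Each $R_s$ is unitary, and $R_sz^c=z^{sc}R_s$, where $sc=(s_jc_j)_j$. The operator $R=2^{-d}\sum_sR_s$ projects onto the copy of $L^2(\mu)$ in $H$.

For finite $\Lambda'\subset\mathbb Z^d$, let $P_{\Lambda'}$ be the orthogonal projection onto $\operatorname{span}\{z^k:k\in\Lambda'\}$. Put
$$\Lambda=\{k\in\mathbb Z^d:(|k_1|,\dots,|k_d|)\in\Gamma_N\},\qquad P=P_\Lambda.$$
Then $P$ commutes with every $R_s$, and $PR$ projects onto $V_N$. By (1),
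$$\operatorname{Var}X_N(p)=\operatorname{tr}\big(R(1-P)pPp\big). \tag{6}$$

For $e\in\{\pm e_1,\dots,\pm e_d\}$ define
$$Q_e=P_{\Lambda\cup(\Lambda+e)}-P,\qquad \mathcal B_e=\{l\in\mathbb Z^d:l\cdot e=0,\ |l|_\infty<M\},\qquad L=|\mathcal B_e|=(2M-1)^{d-1}.$$
Every line parallel to $e$ meets $\Lambda$ in an interval, possibly empty. Hence the projection $Q_e$ has rank $r$ with $L\le r\le(2M+1)^{d-1}$, and so $r=L+o(L)$.

Let $\phi=(\phi_1,\dots,\phi_r)$ be an orthonormal basis of the range of $Q_e$. Below, the dot product on $\mathbb C^r$ is bilinear.

### 3.2. A dual system

**Lemma 2.** *There is a continuous $\psi:\mathbb T^d\to\mathbb C^r$ with these properties.*

- *(i) If $se=e$, then $(R_s\phi)\cdot\bar\psi=\sum_{l\in\mathcal B_e}z^{sl-l}$. In particular $\phi\cdot\bar\psi=L$.*
- *(ii) The Fourier coefficients of $\psi$, with respect to $m$, vanish outside $S_e=\{l+ne:l\in\mathcal B_e,\ n\ge M\}$.*
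- *(iii) For every fixed trigonometric polynomial $h$, we have $L^{-1}\int h|\psi|^2dm\to\int h\,d\tilde\mu$.*

*Proof.* Let $\zeta=z^e$ and $W=\operatorname{Ran}P$. For $v\in W$ we have $\zeta v\in W\oplus\operatorname{Ran}Q_e$. This defines linear maps $G:W\to W$ and $Y:W\to\mathbb C^r$ with
$$\zeta v=Gv+\phi\cdot Yv,\qquad \|v\|^2=\|Gv\|^2+|Yv|^2. \tag{7}$$
If $Gv=\lambda v$ with $|\lambda|=1$, then $Yv=0$ and $(\zeta-\lambda)v=0$, so $v=0$. Thus the contraction $G$ has spectral radius less than $1$. Define the absolutely convergent series
$$Fv(\zeta)=\sum_{n\ge0}\zeta^{-n-1}YG^nv.$$
Iterating the two identities in (7) gives
$$v=\phi\cdot Fv(\zeta),\qquad \|Fv\|_{L^2(\mathbb T;\mathbb C^r)}=\|v\|_H. \tag{8}$$
If $v$ and $\zeta v$ both lie in $W$, then $Gv=\zeta v$ and $Yv=0$, so $F(\zeta v)=\zeta Fv$. With $F_l=F(z^l)$, it follows that
$$F(z^{l+ne})=\zeta^nF_l\qquad(l\in\mathcal B_e,\ |n|<M). \tag{9}$$

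Now set
$$\psi(z)=\sum_{l\in\mathcal B_e}z^l\,\overline{F_l(\zeta)}.$$
If $se=e$, then $R_s$ fixes $\zeta$, so (8) gives $z^{sl}=(R_s\phi)\cdot F_l(\zeta)$. This proves (i).

By (9), $\zeta^{M-1}F_l$ has only negative frequencies. Hence $\overline{F_l}$ has only frequencies $\ge M$, which proves (ii).

For (iii) it suffices to take $h=z^{k+ne}$ with $k\cdot e=0$, and $M>|n|$. Integrate first over the variables other than $\zeta$, and then use (9) and the isometry (8):
$$\int h|\psi|^2dm=\sum_{l,\,l+k\in\mathcal B_e}\langle\zeta^nF_{l+k},F_l\rangle=\sum_{l,\,l+k\in\mathcal B_e}\langle z^{l+k+ne},z^l\rangle_H=|\mathcal B_e\cap(\mathcal B_e-k)|\int h\,d\tilde\mu.$$
The cardinality on the right is $L+o(L)$. ∎

**Lemma 3.** *Fix $c\in\mathbb Z^d$, $s\in\{\pm1\}^d$ and distinct $e,e'\in\{\pm e_1,\dots,\pm e_d\}$. Write $s=1$ for the identity reflection. Then*
$$\|Q_{e'}z^cQ_e\|_{\rm HS}^2=o(L), \tag{10}$$
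$$\operatorname{tr}(z^cR_sQ_e)=L\,\mathbf 1_{\{s=1,\ c=0\}}+o(L). \tag{11}$$

*Proof.* Choose an $m$-null set that carries the singular part of $\tilde\mu$ and outside which $0<w<\infty$. Define $Jv=v/\sqrt w$ off this set and $Jv=0$ on it. Then $J:L^2(m)\to H$ is an isometry commuting with each $z^c$. This step uses $w>0$ a.e. in full.

Let $\delta>0$. Trigonometric polynomials are dense in $H$, so there is a real one, $h$, with $\|h-J1\|_H\le\delta$. In particular $\|h\sqrt w-1\|_{L^2(m)}\le\delta$. By parts (i) and (iii) of Lemma 2,
$$\begin{aligned}\frac1L\sum_i\|\phi_i-J(h\psi_i)\|_H^2&=\frac rL-2\int h\sqrt w\,dm+\frac1L\int h^2|\psi|^2dm\\&\longrightarrow\ 1-2\int h\sqrt w\,dm+\int h^2d\tilde\mu=\|h-J1\|_H^2\le\delta^2.\end{aligned} \tag{12}$$

*Proof of (10).* For $S\subset\mathbb Z^d$, let $\Theta_S$ project onto the closed span of the orthonormal family $\{Jz^k:k\in S\}$. Choose $D$ such that $h$ and $z^ch$ have their frequencies in $[-D,D]^d$. Let $S$ and $S'$ be the $D$-neighbourhoods of $S_e$ and $S_{e'}$ in $\mathbb Z^d$, for the sup norm. By Lemma 2(ii) and (12), both
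$$\|(1-\Theta_S)z^cQ_e\|_{\rm HS}\quad\text{and}\quad\|Q_{e'}(1-\Theta_{S'})\|_{\rm HS}$$
are at most $(\delta+o(1))\sqrt L$.

If $e'=-e$, then $S\cap S'$ is empty for large $M$. Otherwise two coordinates of a point of $S\cap S'$ are confined to intervals of bounded length, so $|S\cap S'|=O(M^{d-2})$. In both cases $\|\Theta_{S\cap S'}\|_{\rm HS}^2=o(L)$. Inserting
$$1=(1-\Theta_S)+(1-\Theta_{S'})\Theta_S+\Theta_{S\cap S'}$$
between $Q_{e'}$ and $z^cQ_e$ gives $\|Q_{e'}z^cQ_e\|_{\rm HS}\le(2\delta+o(1))\sqrt L$. Since $\delta$ is arbitrary, (10) follows.

*Proof of (11).* If $se=-e$, then $R_sQ_e=Q_{-e}R_s$. By (10),
$$|\operatorname{tr}(z^cR_sQ_e)|=|\operatorname{tr}(Q_ez^cQ_{-e}R_s)|\le\sqrt r\,\|Q_ez^cQ_{-e}\|_{\rm HS}=o(L).$$

If $se=e$, write the trace as $\sum_i\langle z^cR_s\phi_i,\phi_i\rangle$ and replace the second $\phi_i$ by $J(h\psi_i)$. By (12), the error is at most $(\delta+o(1))L$. By Lemma 2(i), the new sum equals
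$$\int h\sqrt w\sum_{l\in\mathcal B_e}z^{c+sl-l}\,dm.$$
This is within $\delta L$ of $\#\{l\in\mathcal B_e:c+sl-l=0\}$. For $s=1$ this number is $L\mathbf 1_{\{c=0\}}$. For $s\ne1$ the equation determines one of the free coordinates of $l$, so the number is at most $L/(2M-1)$. Letting $\delta\to0$ proves (11). ∎

### 3.3. Proof of Proposition 1

For an operator $A$ and $c\in\mathbb Z^d$, write $A^{[c]}=z^cAz^{-c}$. Since $P_{\Lambda'}^{[c]}=P_{\Lambda'+c}$, we have $P+Q_e=(P+Q_{-e})^{[e]}$. That is,
$$P^{[e]}-P=Q_e-Q_{-e}^{[e]}.$$

Fix $a\in\mathbb Z^d$ and telescope along a shortest lattice path from $0$ to $a$. This gives $P^{[a]}-P=A-B$. Here $A$ is a sum of $|a|_1$ projections $Q_e^{[c]}$, and $B$ is a sum of $|a|_1$ projections $Q_{-e}^{[c+e]}$, indexed by the steps $c\to c+e$ of the path.

A shortest path never takes two opposite steps. Hence (10) gives $\operatorname{tr}AB=o(L)$. Also $\operatorname{tr}A=\operatorname{tr}B=O(L)$. Since $A$ and $B$ are sums of projections, $\operatorname{tr}A^2\ge\operatorname{tr}A$ and $\operatorname{tr}B^2\ge\operatorname{tr}B$. The projections $P$ and $P^{[a]}$ have equal rank, so
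$$\operatorname{tr}\big((1-P)P^{[a]}\big)=\tfrac12\operatorname{tr}(A-B)^2\ge\operatorname{tr}A-\operatorname{tr}AB.$$
On the other hand,
$$(1-P)P^{[a]}=(1-P)(A-B)=A-PA-(1-P)B.$$
Comparing traces, we get
$$\operatorname{tr}PA+\operatorname{tr}(1-P)B\le\operatorname{tr}AB=o(L).$$
Both terms on the left are nonnegative. Therefore
$$\|PA\|_{\rm tr}\le\|PA^{1/2}\|_{\rm HS}\|A^{1/2}\|_{\rm HS}=(\operatorname{tr}PA\cdot\operatorname{tr}A)^{1/2}=o(L),$$
and likewise $\|(1-P)B\|_{\rm tr}=o(L)$. Thus $\|(1-P)P^{[a]}-A\|_{\rm tr}=o(L)$.

Now fix $b\in\mathbb Z^d$. For each summand of $A$ we have $\operatorname{tr}(z^{a-b}R_sQ_e^{[c]})=\operatorname{tr}(z^{a-b+sc-c}R_sQ_e)$. So (11) yields
$$\operatorname{tr}\big(R_s(1-P)z^aPz^{-b}\big)=\operatorname{tr}(z^{a-b}R_sA)+o(L)=|a|_1L\,\mathbf 1_{\{s=1,\ a=b\}}+o(L).$$
Insert $p=\sum_ap_az^a=\sum_b\bar p_bz^{-b}$ into (6). By (3),
$$\operatorname{Var}X_N(p)=2^{-d}L\sum_a|a|_1|p_a|^2+o(L)=M^{d-1}\big(\sigma^2(p)+o(1)\big).\qquad∎$$

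## 4. Proof of Theorem A

**Lemma 4.** *For every $\mu$ and every $N$, we have $\|g\|_N\le C_{d,\alpha}[g]_\alpha$.*

This is an elementary estimate in the spirit of the commutator bounds of Aleksandrov and Peller [AP].

*Proof.* At most $n=(M+1)^{d-1}$ indices $k\in\Gamma_N$ have $k+e_j\notin\Gamma_N$. So $(1-\Pi)x_j\Pi$ has rank at most $n$. Its norm is at most $1$, and hence $\|[x_j,\Pi]\|_{\rm tr}\le2n$.

Duhamel's formula gives $\|[e^{itx_j},\Pi]\|_{\rm tr}\le2n|t|$. This commutator has operator norm at most $2$. With $\kappa=K_N(x,y)^2\mu(dx)\mu(dy)$, it follows that
$$\int\big(2-2\cos t(x_j-y_j)\big)\,d\kappa=\|[e^{itx_j},\Pi]\|_{\rm HS}^2\le4n|t|.$$
Average over $t\in[0,2/\delta]$. The averaged integrand is at least $1$ where $|x_j-y_j|\ge\delta$. Hence $\kappa\{|x-y|_\infty\ge\delta\}\le4dn/\delta$, and
$$\int|x-y|_\infty^{2\alpha}\,d\kappa\le8\alpha dn\int_0^2\delta^{2\alpha-2}d\delta\le C_{d,\alpha}M^{d-1}.$$
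Now apply (1). ∎

We next check (L) for polynomials $p$. For products of Nevai-class measures, this is the first theorem of [BH] quoted above. For $d=1$ and $\omega>0$ a.e., it follows from Rakhmanov's theorem and [BD].

Let $d\ge2$ and $\omega>0$ a.e. If $\sigma(p)=0$, then $p$ is constant and (L) is trivial. Otherwise we use Soshnikov's theorem [S, Theorem 1]. For determinantal processes with Hermitian kernels and a bounded $p$, it says that the standardized $X_N(p)$ is asymptotically normal if
$$\operatorname{Var}X_N(p)\to\infty\quad\text{and}\quad\mathbb EX_N(|p|)=O\big((\operatorname{Var}X_N(p))^\delta\big)\ \text{ for some }\delta>0.$$
By Proposition 1, both conditions hold with $\delta=d/(d-1)$.

Finally, let $g\in C^\alpha$ and $1/2<\alpha'<\alpha$. Recall that
$$[h]_{\alpha'}\le[h]_\alpha^{\alpha'/\alpha}(2\|h\|_\infty)^{1-\alpha'/\alpha}. \tag{13}$$
By (13), mollifications of a Hölder extension of $g$ converge to $g$ in $C^{\alpha'}(I^d)$. Smooth functions are $C^1$ limits of polynomials. So $g$ is a $C^{\alpha'}$ limit of polynomials. Lemma 4, formula (3) and the approximation principle give (L). ∎

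## 5. Proof of Theorem B

The function $g=fw$ lies in $C^\alpha(I^d)$, so it satisfies (L) by Theorem A. It remains to prove (4). We estimate $\rho_N$ by localizing with fast decreasing polynomials, a standard method for Christoffel functions (see [KL]).

Fix a cube $S=[-1+2\eta,1-2\eta]^d$ containing the support of $f$. All estimates below are uniform in $x\in S$. Let $B_x=\{y:|y-x|\le\eta\}$.

Let $D_n$ be the reproducing kernel in $L^2(\nu)$ of the polynomials of degree less than $n$ in each variable. It is a product of factors $1+2\sum_{k=1}^{n-1}\cos k\theta\cos k\theta'$. Each factor is $O(\min(n,|\theta-\theta'|^{-1}))$, and equals $n+O(1/\sin\theta)$ when $\theta=\theta'$. Therefore
$$D_n(x,x)=n^d(1+O(1/n)),\qquad\int|x-y|^\alpha D_n(x,y)^2\nu(dy)=O(n^{d-\alpha}).$$
Since $w$ and $1/w$ are locally $C^\alpha$, this gives
$$\int_{B_x}D_n(x,y)^2\,w(y)^{\pm1}\,\nu(dy)\le w(x)^{\pm1}n^d\big(1+O(n^{-\alpha})\big). \tag{14}$$

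Fix $0<\beta<1/2$, and put
$$\ell=\lceil M^\beta\rceil,\qquad q(y)=\big(1-|x-y|^2/(4d)\big)^\ell.$$
Then $q(x)=1$, $0\le q\le1$ on $I^d$, and $q\le e^{-c\ell}$ on $I^d\setminus B_x$.

**A lower bound, valid in all three cases.** For $n=M-2\ell$, the polynomial $qD_n(x,\cdot)$ belongs to $V_N$. The contribution of $I^d\setminus B_x$ to its squared norm is $O(M^{2d}e^{-c\ell})$. So (2) and (14) give
$$\rho_N(x)\ge1-O(M^{-\alpha}+\ell/M)=1-o(M^{-1/2}). \tag{15}$$

**Case (a).** Let $p\in V_N$ with $\|p\|_{L^2(\mu)}=1$, and let $0<\varepsilon\le1/2$. Expanding $p$ in the Legendre polynomials of the cube $(1-\varepsilon)I^d$ gives
$$\sup_{(1-\varepsilon)I^d}|p|\le CM^d\|p\|_{L^2((1-\varepsilon)I^d,\,dx)}\le CM^de^{C\varepsilon^{-\gamma}}.$$
Chebyshev's bound on the growth of a polynomial outside an interval, applied in each variable, gives
$$\sup_{I^d}|p|\le e^{CM\sqrt\varepsilon}\sup_{(1-\varepsilon)I^d}|p|.$$
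Take $\varepsilon=M^{-2/(1+2\gamma)}$. Then $\sup_{I^d}|p|\le\exp(CM^{\beta_0})$, where $\beta_0=2\gamma/(1+2\gamma)<1/2$.

Choose $\beta\in(\beta_0,1/2)$ and $n=M+2\ell+1$. Then
$$p(x)=\int D_n(x,y)q(y)p(y)\,\nu(dy).$$
Split this integral at $B_x$ and apply Cauchy–Schwarz on $B_x$:
$$|p(x)|\le\Big(\int_{B_x}D_n(x,y)^2\,w(y)^{-1}\nu(dy)\Big)^{1/2}+(2n)^d\exp(CM^{\beta_0}-cM^\beta).$$
By (2) and (14), $\rho_N\le1+o(M^{-1/2})$ on $S$. Together with (15) and (5), this proves (4).

**Case (c).** The cube $S$ in (15) is arbitrary, so $(1-\rho_N)_+\to0$ pointwise in the open cube. Since $\int\rho_N\,d\nu=1$,
$$\int|1-\rho_N|\,d\nu=2\int(1-\rho_N)_+\,d\nu\to0.$$
Thus $K_N(x,x)/N\to1/w$ in $L^1(S)$. By (G) these functions are uniformly Lipschitz on $S$, so the convergence is uniform.

Consequently $g_N-g=f\cdot(N/K_N(x,x)-w)$ is bounded in $C^\alpha$ and tends to zero uniformly. Now (13) and Lemma 4, with an exponent $\alpha'\in(1/2,\alpha)$, prove (4).

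**Case (b).** We show that (G) holds. Let $x,x'\in S$ with $0<t=|x-x'|/\eta\le1/2$. Put $\xi=x+(x'-x)/t\in B_x$ and $\tau(y)=(1-t)y+t\xi$. Then $\tau(x)=x'$ and $\tau(I^d)\subset I^d$.

Being log-concave on the open cube, $\omega$ is bounded above, and
$$\omega(\tau y)\ge\omega(y)^{1-t}\omega(\xi)^t\ge e^{-Ct}\omega(y).$$
If $p\in V_N$, then $p\circ\tau\in V_N$, because $\Gamma_N$ is a lower set. A change of variables gives
$$\|p\circ\tau\|^2_{L^2(\mu)}\le e^{Ct}(1-t)^{-d}\|p\|^2_{L^2(\mu)}.$$
By (2), $K_N(x',x')\le e^{C|x-x'|}K_N(x,x)$. So $\log K_N(x,x)$ is uniformly Lipschitz on $S$. Since $\int K_N(x,x)\,d\mu=N$, we also get $K_N(x,x)\le CN$ on $S$. Hence (G) holds. ∎

## 6. Proof of Theorem C

Write $\mu=e^u\mu_0$, where $\mu_0=w_0\nu$ is the product Jacobi measure. An index $0$ marks objects attached to $\mu_0$. We use the coordinates $x_j=\cos\theta_j$, in which $\nu$ is uniform on $[0,\pi]^d$.

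### 6.1. Jacobi kernels

First let $d=1$, with parameters $a,b>-1/2$. Let $p_n$ be the orthonormal Jacobi polynomials, and put
$$\varphi_n=p_n\sqrt{w_0},\qquad k_n(\theta,\eta)=\sum_{i<n}\varphi_i(\theta)\varphi_i(\eta).$$
The classical estimates [Sz, Theorems 7.32.2 and 8.21.13] give, uniformly in $n\ge0$ and $\theta\in[0,\pi]$,
$$\varphi_n(\theta)=\sqrt2\cos\Big(\big(n+\tfrac{a+b+1}2\big)\theta-\tfrac{(2a+1)\pi}4\Big)+O\Big(\frac1{1+n\sin\theta}\Big).$$
In particular the $\varphi_n$ are uniformly bounded. Square this formula and sum it. The oscillating terms contribute $O(\min(n,1/\sin\theta))$, and the errors contribute $O(\sum_{i<n}(1+i\sin\theta)^{-3/4})$. Hence
$$|k_n(\theta,\theta)/n-1|\le C(1+n\sin\theta)^{-3/4}. \tag{16}$$

We also need
$$|k_n(\theta,\eta)|\le C\min(n,|\theta-\eta|^{-1}). \tag{17}$$
The first bound is clear. The second follows by Pollard's method [P]. Let $A_n$ be the ratio of the leading coefficient of $p_{n-1}$ to that of $p_n$. For a constant $B_n$, the Jacobi polynomials satisfy
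$$(1-x^2)p_n'=(B_n-nx)p_n+(2n+a+b+1)A_np_{n-1}.$$
Eliminating $p_{n-1}$ from the Christoffel–Darboux formula gives
$$(2n+a+b+1)K^0_n(x,y)=\frac{p_n(x)(1-y^2)p_n'(y)-(1-x^2)p_n'(x)p_n(y)}{x-y}-np_n(x)p_n(y).$$
Moreover,
$$\sqrt{w_0}\,(1-x^2)p_n'=\sqrt{n(n+a+b+1)}\,\sin\theta\;\varphi^{(a+1,b+1)}_{n-1}(\theta)=O(n\sin\theta).$$
Therefore
$$|k_n(\theta,\eta)|\le C+C\frac{\sin\theta+\sin\eta}{|\cos\theta-\cos\eta|}=C+C\Big|\cot\frac{\theta-\eta}2\Big|,$$
which proves (17).

In dimension $d$, let $\varphi_l$, for $l\in\mathbb N^d$, be the tensor products of these functions. Put
$$\mathbf k_N(\theta,\eta)=\sum_{l\in\Gamma_N}\varphi_l(\theta)\varphi_l(\eta),$$
so that $\rho_N^0=\mathbf k_N(\theta,\theta)/N$. Compare $\Gamma_N$ with the cubes of sides $M$ and $M+1$. Then (16) gives
$$|\rho^0_N-1|\le C\sum_j(1+M\sin\theta_j)^{-3/4},\qquad\text{and in particular}\quad\rho_N^0\le C. \tag{18}$$

Fix $j$, and group the terms of $\mathbf k_N$ by $l'=(l_i)_{i\ne j}$:
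$$\mathbf k_N(\theta,\eta)=\sum_{l'}k^{(j)}_{n(l')}(\theta_j,\eta_j)\prod_{i\ne j}\varphi^{(i)}_{l_i}(\theta_i)\varphi^{(i)}_{l_i}(\eta_i),\qquad n(l')\le M+1.$$
Suppose that, for each $i\ne j$, we integrate $\mathbf k_N^2$ over one of the two variables $\theta_i,\eta_i$. The cross terms vanish by orthogonality. By (17), the result is at most
$$CM^{d-1}\min\big(M,|\theta_j-\eta_j|^{-1}\big)^2. \tag{19}$$

### 6.2. Linear statistics

**Lemma 5.** *For every $g\in L^2(\nu)$, we have $\|g\|_N\le C\sigma(g)$ and $\|g\|_N\to\sigma(g)\in[0,\infty]$. If $\sigma(g)<\infty$, then (L) holds.*

*Proof.* Choose a basis $(v_i)$ of $V_N$ that is orthogonal for both $\mu$ and $\mu_0$. For either measure, (1) gives
$$\operatorname{Var}X_N(g)=\sum_i\operatorname{dist}(gv_i,V_N)^2\big/\|v_i\|^2,$$
with norms and distances taken in the corresponding $L^2$ space. Since $u$ is bounded,
$$C^{-1}\|g\|_{N,0}\le\|g\|_N\le C\|g\|_{N,0}. \tag{20}$$

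Put $\xi^j=(\eta_1,\dots,\eta_j,\theta_{j+1},\dots,\theta_d)$. Then
$$|\tilde g(\theta)-\tilde g(\eta)|^2\le d\sum_{j=1}^d|\tilde g(\xi^{j-1})-\tilde g(\xi^j)|^2.$$
The $j$th term does not depend on $\theta_i$ for $i<j$, nor on $\eta_i$ for $i>j$. Insert this inequality into (1) and integrate out those variables by (19). Formula (3) then gives
$$\operatorname{Var}_0X_N(g)\le CM^{d-1}\sigma^2(g). \tag{21}$$
With (20), this proves the first claim.

If $\sigma(g)<\infty$, the Chebyshev partial sums of $g$ converge to $g$ in the seminorm $\sigma$. So Theorem A and the approximation principle give (L).

Suppose now that $\sigma(g)=\infty$, and let $p$ be a Chebyshev partial sum of $g$. For $v\in L^2(\nu)$, polarizing (1) gives
$$c_N(v):=N^{1/d-1}\operatorname{Cov}_0(X_N(v),X_N(p))=N^{1/d-1}\sum_{l\in\Gamma_N,\ l'\notin\Gamma_N}\langle v\varphi_l,\varphi_{l'}\rangle_\nu\langle p\varphi_l,\varphi_{l'}\rangle_\nu.$$
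A term vanishes unless $|l-l'|_\infty\le\deg p$. So only $O(M^{d-1})$ terms are nonzero. As the $\varphi_l$ are uniformly bounded, $|c_N(v)|\le C_p\|v\|_{L^2(\nu)}$.

For polynomial $v$, Proposition 1 gives $c_N(v)\to\frac12\sum_k|k|_1\hat v(k)\hat p(k)$. By density this holds for every $v\in L^2(\nu)$. In particular $c_N(g)\to\sigma^2(p)$. By Cauchy–Schwarz, $\liminf\|g\|_{N,0}\ge\sigma(p)$. Since $\sigma(p)$ can be arbitrarily large, (20) gives $\|g\|_N\to\infty$. ∎

### 6.3. The quadrature weights

Let $f$ be bounded and $g=fw$. By Lemma 5, the limit formula and (Q) both follow once (4) is proved.

The inequality $\cos^2t+\cos^22t\ge7/16$ shows that $D_M(x,x)\ge cM^d$ on all of $I^d$. Since $\mu\le C\nu$, formula (2) gives $K_N(x,x)\ge cN$. Hence
$$g^2/\rho_N=f^2w\,N/K_N(x,x)\le Cw.$$
In view of (5) and the boundedness of $w$, it suffices to prove
$$M\int w\,(1-\rho^0_N)^2d\nu\to0\qquad\text{and}\qquad M\int(\rho_N-\rho_N^0)^2d\nu\to0. \tag{22}$$

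All Jacobi exponents exceed $-1/2$. So there is $\varepsilon\in(0,1/2)$ with $w\le C(\sin\theta_j)^\varepsilon$ for every $j$. By (18), the first quantity in (22) is at most
$$CM\int_0^{\pi/2}t^\varepsilon(1+Mt)^{-3/2}dt=O(M^{-\varepsilon}).$$

For the second quantity we use Nevai's comparison of Christoffel functions [N]. Consider the probability measure
$$\kappa_x(dy)=K^0_N(x,y)^2\mu_0(dy)/K^0_N(x,x).$$
Testing (2) with $K_N^0(x,\cdot)$ gives the left inequality below. Applying Cauchy–Schwarz to $p(x)=\int pK_N^0(x,\cdot)\,d\mu_0$, for $p\in V_N$, gives the right one:
$$\Big(\int e^{u(y)-u(x)}\kappa_x(dy)\Big)^{-1}\le\frac{\rho_N(x)}{\rho^0_N(x)}\le\int e^{u(x)-u(y)}\kappa_x(dy).$$
Since $u$ is bounded, this implies $|\rho_N-\rho_N^0|\le C\,U_N[u]$, where
$$U_N[v](\theta)=\frac1N\int|\tilde v(\theta)-\tilde v(\eta)|\,\mathbf k_N(\theta,\eta)^2\,\nu(d\eta).$$

For a polynomial $p$, (19) gives $\sup U_N[p]=O(M^{-1}\log M)$. For general $v$, Cauchy–Schwarz, (18) and (21) give
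$$\int U_N[v]^2d\nu\le\frac CN\operatorname{Var}_0X_N(v)\le\frac{C\sigma^2(v)}M.$$
Since $U_N[u]\le U_N[p]+U_N[u-p]$, we obtain
$$\limsup_NM\int(\rho_N-\rho_N^0)^2d\nu\le C\inf_p\sigma^2(u-p)=0.$$
This proves (22), and hence (4).

### 6.4. Hölder integrands

By (3), the bounded functions with finite $\sigma$ form an algebra. It contains $C^\alpha(I^d)$ and $e^u$.

It also contains each factor $|\sin(\theta_j/2)|^{2a_j+1}|\cos(\theta_j/2)|^{2b_j+1}$ of $w_0$. Indeed, such a factor lies in $W^{1,q}(\mathbb T)$ for some $q>1$, and $W^{1,q}(\mathbb T)\subset H^{1/2}(\mathbb T)$. Thus $\sigma(fw)<\infty$ for every $f\in C^\alpha(I^d)$.

### 6.5. Failure at the exponent $-1/2$

Up to normalization we have $\mu=\nu$ and $f=1$, so $\sigma(fw)=0$. Take $N=M^d$. Let $k_M$ be the one-dimensional Chebyshev kernel, and put $h(\theta)=M/k_M(\theta,\theta)$. Then $g_N=\prod_jh(\theta_j)$.

Let $v_M$ be the variance of $X_M(h)$ in dimension one, and put
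$$A=\int_0^\pi h^2k_M(\theta,\theta)\,\frac{d\theta}\pi=M\int_0^\pi h\,\frac{d\theta}\pi.$$
Then $0\le v_M\le A$ by (1), and $A\ge M$ by Jensen's inequality. The tensor structure gives
$$\operatorname{Var}X_N(g_N)=\operatorname{tr}(\Pi g_N^2)-\operatorname{tr}\big((\Pi g_N)^2\big)=A^d-(A-v_M)^d\ge M^{d-1}v_M.$$

By Riemann sums, $M^{-1}k_M(s/M,t/M)$ converges to
$$k(s,t)=\frac{\sin(s-t)}{s-t}+\frac{\sin(s+t)}{s+t}.$$
This kernel is nonzero almost everywhere, and $k(s,s)=1+\frac{\sin2s}{2s}$ is positive and nonconstant. By (1) and Fatou's lemma,
$$\liminf_Mv_M\ge\frac1{2\pi^2}\int_0^\infty\!\!\int_0^\infty\Big(\frac1{k(s,s)}-\frac1{k(t,t)}\Big)^2k(s,t)^2\,ds\,dt>0.$$
So $N^{1+1/d}\mathbb E[\mathcal E_N(1)^2]=\|g_N\|_N^2$ does not tend to $0=\sigma^2(fw)$. This completes the proof of Theorem C. ∎
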